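# A short proof of Smirnov's theorem on invariant Aharonov–Bohm Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smirnov classified the self-adjoint extensions of the three-dimensional Aharonov–Bohm Hamiltonian that commute with translations along the solenoid and rotations around it, and found their eigenfunction expansions. We give a short, self-contained proof of the full result, including integer flux and the explicit spectral measures. The proof rests on one formula: the eigenfunction transform of a Macdonald function is $F(z)/(E-z)$, with $F$ elementary. The modulus and the zero of $F$ give the spectral measure, and its phase classifies the extensions.

## 1. The theorem

Fix the flux $\phi\in\mathbb R$ and use cylindrical coordinates $(r,\varphi,x_3)$. Let $H$ be the closure in $L^2(\mathbb R^3)$ of the symmetric operator

$$-\partial_r^2-r^{-1}\partial_r+r^{-2}(-i\partial_\varphi+\phi)^2-\partial_{x_3}^2\qquad\text{on } C_c^\infty(\{r>0\}).$$

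Put $(T_{\alpha\beta}\Psi)(r,\varphi,x_3)=\Psi(r,\varphi-\alpha,x_3-\beta)$. An operator is *invariant* if every $T_{\alpha\beta}$ preserves its domain and commutes with it there.

For $\kappa\ge0$ and $\nu>-1$ let

$$\ell=-\partial_r^2+\frac{\kappa^2-1/4}{r^2},\qquad j_\nu(z,r)=\sqrt r\sum_{n\ge0}\frac{(-z)^n(r/2)^{2n+\nu}}{n!\,\Gamma(n+\nu+1)}.$$

We define a solution $u(z,r)$ of $\ell u=zu$ and a measure $\mu$ on $\mathbb R$. The measure consists of a density $\rho$ on $(0,\infty)$ and possibly an atom of mass $q$ at a point $E_0<0$. For $\kappa<1$ these data depend on a parameter $\vartheta\in\mathbb R$, and we also write $u=u_\vartheta$.

* **$\kappa\ge1$.** Here $u=j_\kappa$ and $\rho=E^\kappa/2$. There is no atom.

* **$0<\kappa<1$.** With $\sigma_\pm=\sin(\vartheta\pm\pi\kappa/2)/\sin\pi\kappa$, let
$$u=\sigma_+j_\kappa-\sigma_-j_{-\kappa},\qquad \frac1{2\rho}=\sigma_+^2E^{-\kappa}-2\sigma_+\sigma_-\cos\pi\kappa+\sigma_-^2E^{\kappa}.$$
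There is an atom exactly when $\sigma_+\sigma_->0$, and then
$$E_0=-(\sigma_+/\sigma_-)^{1/\kappa},\qquad q=\frac{\pi|E_0|}{2\kappa\,\sigma_+\sigma_-\sin\pi\kappa}.$$

* **$\kappa=0$.** Take the limits of the preceding formulas:
$$u=j_0\cos\vartheta+\tfrac2\pi\,\partial_\nu j_\nu|_{\nu=0}\sin\vartheta,\qquad \frac1{2\rho}=\Big(\cos\vartheta-\frac{\ln E}\pi\sin\vartheta\Big)^2+\sin^2\vartheta.$$
There is an atom exactly when $\sin\vartheta\neq0$, and then $E_0=-e^{\pi\cot\vartheta}$ and $q=\pi^2|E_0|/(2\sin^2\vartheta)$.

In every case $u(z,\cdot)$ is square-integrable near $0$, and real for real $z$.

Let $S=\mathbb Z\times\mathbb R$, with points $s=(m,p)$, and let $ds$ be counting measure times Lebesgue measure. Let $A=\{s:|m+\phi|<1\}$. Given a Borel function $\theta:A\to\mathbb R$, write $v_s$ and $\mu_s$ for the $u$ and $\mu$ with $\kappa=|m+\phi|$ and, if $s\in A$, with $\vartheta=\theta(s)$.

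**Theorem** (Smirnov [1]). *The following hold for every $\phi\in\mathbb R$ and all Borel functions $\theta,\tilde\theta:A\to\mathbb R$.*

**(a)** *The formula $\int f\,dM_\theta=\int_S ds\int f(s,E)\,d\mu_s(E)$ defines a Borel measure $M_\theta$ on $S\times\mathbb R$. It is finite on compact sets and is determined by its values on products of compact sets.*

**(b)** *There is a unique unitary $W_\theta:L^2(\mathbb R^3)\to L^2(M_\theta)$ such that, for all compactly supported $\Psi\in L^2(\mathbb R^3)$,*
$$(W_\theta\Psi)(s,E)=\int_{\mathbb R^3}\frac{e^{-im\varphi-ipx_3}}{2\pi\sqrt r}\,v_s(E,r)\,\Psi(x)\,dx\qquad M_\theta\text{-a.e.}$$

**(c)** *The operator $H_\theta=W_\theta^{-1}(p^2+E)W_\theta$ is an invariant self-adjoint extension of $H$.*

**(d)** *Every invariant self-adjoint extension of $H$ has this form. Moreover, $H_\theta=H_{\tilde\theta}$ if and only if $\theta-\tilde\theta\in\pi\mathbb Z$ almost everywhere on $A$.*

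Parts (c) and (d) are the main theorem of [1], Theorem II.5. Parts (a) and (b) are Propositions II.4 and II.1 there, on which its statement depends. The formulas in [1] use the signed order $m+\phi$. They are even in that order, so they agree with ours. Completing the measures, as [1] does, changes nothing.

## 2. Previous work and what is new

Gitman, Smirnov, Tyutin and Voronov studied these extensions in [2] and classified them in [3], using direct integrals of unbounded operators. Smirnov [1] proved the theorem in the form above, and his is the only proof of the full statement that I know. It uses:

* a theorem on generators of von Neumann algebras [4];
* reduction theory for unbounded operators;
* a measurability theory for families of Sturm–Liouville operators and their extensions;
* a theory of direct integrals of measures;
* the radial expansions and a bound on their spectral measures, imported from [5], which relies on singular Titchmarsh–Weyl theory.

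The radial expansions go back to Hankel and Titchmarsh [6]. They have also been derived by Krein's method of guiding functionals [7] and from boundary values of the resolvent [8].

**What is new is the proof.** It uses none of these results or theories. One elementary computation, Lemma 1, supplies the expansions for $\kappa<1$, the local finiteness of $M_\theta$, and the Cayley transform of $H_\theta$. The classification then becomes a scalar equation, which we solve explicitly for $\theta$. No self-adjoint radial operator is ever constructed, so there is no family of such operators whose measurability needs proof. The abstract reduction theorems that serve as tools in [1] are neither used nor reproved.

The underlying ideas are classical. Describing extensions by Cayley transforms is due to von Neumann; the version with symmetries is in [9, Theorem 3.5]. Sending deficiency vectors to Cauchy kernels is the idea of the Krein–Donoghue model of a symmetric operator (see [10]). For $\kappa\ge1$ we use Weber's Gaussian integral. We prove what we need of each.

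## 3. Classical facts used

Besides basic Hilbert space theory, measure theory and the residue theorem, we use Plancherel's theorem and uniqueness for the Fourier and Laplace transforms. The last says that a locally finite complex measure on a half-line is zero if its Laplace transform converges absolutely and vanishes for all large real arguments. We also use that weak solutions of $\ell f=zf$ are classical solutions.

Inner products are antilinear in the first argument. A family is *total* if its linear span is dense. For $z\in\Omega=\mathbb C\setminus[0,\infty)$ and $t>0$ put, with principal branches,

$$k_z(r)=\sqrt r\,K_\kappa(\sqrt{-z}\,r),\qquad g_t(r)=(2t)^{-\kappa-1}r^{\kappa+1/2}e^{-r^2/(4t)}.$$

Note that $\overline{k_z}=k_{\bar z}$. We use three standard facts about Bessel functions [11, §§10.17, 10.25, 10.30, 10.40, and formulas 10.27.4, 10.32.10].

**(B1)** The functions $j_\kappa(z,\cdot)$ and $k_z$ form a basis of solutions of $\ell f=zf$. At infinity the first grows exponentially, while $k_z$ and $k_z'$ decay exponentially. At $0$ the function $k_z$ has exact order $r^{1/2-\kappa}$, or $r^{1/2}|\ln r|$ if $\kappa=0$. These estimates are locally uniform in $z$. For $E>0$, all solutions of $\ell f=Ef$ and their derivatives are bounded at infinity.

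In particular, for $z\in\Omega$ the $L^2$ solutions are the multiples of $k_z$ if $\kappa<1$, and only $0$ if $\kappa\ge1$.

**(B2)** For $0<\kappa<1$,
$$k_z=\frac{\pi}{2\sin\pi\kappa}\Big((-z)^{-\kappa/2}j_{-\kappa}(z,\cdot)-(-z)^{\kappa/2}j_\kappa(z,\cdot)\Big).$$
The function $k_z$ for $\kappa=0$ is the limit of this expression.

**(B3)** For $z<0$, we have $(-z)^{\kappa/2}k_z(r)=\int_0^\infty e^{tz}g_t(r)\,dt$.

## 4. The basic computation

Let $0\le\kappa<1$ and $L=\log(-z)$. Define

$$a(z)=\frac{\cosh(\kappa L/2)}{\cos(\pi\kappa/2)},\qquad b(z)=\frac{\sinh(\kappa L/2)}{\sin(\pi\kappa/2)},\qquad F=F_\vartheta=a\cos\vartheta-b\sin\vartheta.$$

At $\kappa=0$, quotients are read as their limits, so that $a=1$ and $b=L/\pi$. If $\mu$ has no atom, all references to $E_0$ are to be omitted.

**Lemma 1.**

1. *For nonreal $z$, the numbers $a(z)$ and $b(z)$ are linearly independent over $\mathbb R$. The only zero of $F$ in $\Omega$ is $E_0$.*

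2. *If $E>0$ or $E=E_0$, then $u(E,\cdot)$ is bounded at infinity, and for $z\in\Omega\setminus\{E_0\}$,*
$$\int_0^\infty u(E,r)k_z(r)\,dr=\frac{F(z)}{E-z}.\tag{1}$$

3. *For $z,w\in\Omega\setminus\{E_0\}$,*
$$\int_0^\infty k_zk_w\,dr=\int\frac{F(z)}{E-z}\,\frac{F(w)}{E-w}\,d\mu(E).\tag{2}$$

*Proof.* **Part 1.** The addition formula for $\sinh$ gives

$$\operatorname{Im}(a\bar b)=-\frac{\sin(\kappa\operatorname{Im}L)}{\sin\pi\kappa}.\tag{3}$$

This is nonzero for $0<|\operatorname{Im}L|\le\pi$. That proves the independence. It also shows that $F$ has no nonreal zeros, and no zeros on the edges of the cut $(0,\infty)$. Explicitly,

$$F=\sigma_+(-z)^{-\kappa/2}-\sigma_-(-z)^{\kappa/2}\quad(\kappa>0),\qquad F=\cos\vartheta-\frac L\pi\sin\vartheta\quad(\kappa=0).\tag{4}$$

So the only negative zero is $E_0$.

**Part 2.** Write $[f,g]=\lim_{r\to0}(fg'-f'g)$. We have $u_\vartheta=u_0\cos\vartheta+u_{\pi/2}\sin\vartheta$, and in particular $j_{\pm\kappa}=u_{\pm\pi\kappa/2}$. Substituting this into (B2) gives

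$$k_z=-\tfrac\pi2\big(b(z)\,u_0(z,\cdot)+a(z)\,u_{\pi/2}(z,\cdot)\big).$$

We claim that $[u_0(z,\cdot),u_{\pi/2}(w,\cdot)]=2/\pi$ and $[u_\vartheta(z,\cdot),u_\vartheta(w,\cdot)]=0$ for all $z,w\in\mathbb C$.

Fix $\gamma\in(\kappa,1)$. The series show that, as $r\to0$,

$$u_\vartheta(0,r)=O(r^{1/2-\gamma}),\qquad u_\vartheta(z,r)-u_\vartheta(0,r)=O(r^{5/2-\gamma}),$$

and that these estimates may be differentiated. Replacing $z$ and $w$ by $0$ therefore changes each Wronskian by $O(r^{2-2\gamma})$, which tends to zero.

It remains to compute at zero energy, where $j_\nu=\sqrt r\,(r/2)^\nu/\Gamma(1+\nu)$. For $\kappa>0$,

$$\sin\pi\kappa\,[u_0,u_{\pi/2}]=[j_{-\kappa},j_\kappa]=\frac{2\kappa}{\Gamma(1-\kappa)\Gamma(1+\kappa)}=\frac2\pi\sin\pi\kappa.$$

For $\kappa=0$, we get $[u_0,u_{\pi/2}]=[\sqrt r,\frac2\pi\sqrt r\ln r]=2/\pi$. This proves the claim. By bilinearity,

$$[k_z,u(w,\cdot)]=F(z),\qquad [k_z,k_w]=\tfrac\pi2\big(b(z)a(w)-a(z)b(w)\big).\tag{5}$$

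Taking $z=w=E_0$ in the first identity shows that $u(E_0,\cdot)$ is a multiple of $k_{E_0}$. Boundedness at infinity now follows from (B1) in both cases.

If $\ell f=zf$ and $\ell g=wg$, then $(fg'-f'g)'=(z-w)fg$. When the Wronskian vanishes at infinity, this gives

$$(w-z)\int_0^\infty fg\,dr=[f,g].\tag{6}$$

Together, (5) and (6) prove (1).

**Part 3.** Put $G=a\sin\vartheta+b\cos\vartheta$ and $Q=-\frac\pi2\,G/F$. The pair $(F,G)$ is a rotation of $(a,b)$, and rotations preserve determinants. So (5) and (6) give, for $z\ne w$,

$$\int_0^\infty k_zk_w\,dr=F(z)F(w)\,\frac{Q(z)-Q(w)}{z-w}.\tag{7}$$

The function $Q$ is meromorphic in $\Omega$, continuous up to each edge of $(0,\infty)$, and satisfies $Q(\bar z)=\overline{Q(z)}$. We need its jump, its pole and its growth.

*Jump.* At $z=E+i0$ with $E>0$ we have $L=\ln E-i\pi$. By (3) and (4),

$$\frac1\pi\operatorname{Im}Q=\frac{\operatorname{Im}(a\bar b)}{2|F|^2}=\frac1{2|F|^2}=\rho(E).$$

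*Pole.* Differentiating in $z$ gives $FG'-F'G=ab'-a'b=\kappa/(z\sin\pi\kappa)$. Hence $F'G=\kappa/(|E_0|\sin\pi\kappa)$ at $E_0$. By (4), $F'(E_0)^2$ equals $\kappa^2\sigma_+\sigma_-/E_0^2$ if $\kappa>0$, and $\sin^2\vartheta/(\pi E_0)^2$ if $\kappa=0$. So $Q$ has a simple pole at $E_0$, with residue $-\frac\pi2\,F'G/F'^2=-q$.

*Growth.* $Q$ is a Möbius function of $(-z)^\kappa$, or of $L$ if $\kappa=0$. Thus $Q=O(|z|^\gamma)$ at infinity and $Q=O(|z|^{-\gamma})$ at $0$, uniformly up to the cut.

Now integrate $Q(\zeta)/((\zeta-z)(\zeta-w))$ around the boundary of $\Omega\cap\{\varepsilon<|\zeta|<R\}$. Since $\gamma<1$, the contributions of the circles vanish as $\varepsilon\to0$ and $R\to\infty$, and the integral along the cut converges absolutely. The residue theorem gives

$$\int_0^\infty\frac{\rho(E)\,dE}{(E-z)(E-w)}=\frac{Q(z)-Q(w)}{z-w}-\frac{q}{(E_0-z)(E_0-w)}.$$

With (7), this is (2) for $z\ne w$. The case $z=w$ follows by dominated convergence. ∎

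## 5. The radial transform

Let $\kappa\ge0$, and let $X=L^2(\mathbb R_+,(1+r)^2dr)$, a dense subspace of $L^2(\mathbb R_+)$. The continuous functionals on $X$ are the maps $f\mapsto\int hf\,dr$ with $h/(1+r)\in L^2$. By (B1) and Lemma 1, $u(E,\cdot)$ is such an $h$ for $\mu$-a.e. $E$. So for $f\in X$ we may define

$$(Uf)(E)=\int_0^\infty u(E,r)f(r)\,dr.$$

**Lemma 2.** *$U$ extends to a unitary operator from $L^2(\mathbb R_+)$ onto $L^2(\mu)$.*

*Proof.* It suffices to find a family with three properties: it is total in $X$, its image is total in $L^2(\mu)$, and $U$ preserves the $L^2$ inner products of its members.

Indeed, the restriction of $U$ to the span then extends to a unitary $\tilde U$. Given $f\in X$, choose $f_n$ in the span with $f_n\to f$ in $X$. Then $Uf_n\to\tilde Uf$ in $L^2(\mu)$ and $Uf_n\to Uf$ almost everywhere, so $\tilde Uf=Uf$.

For every $\kappa\geq 0$, the functions $g_t$ with $t>0$ are total in $X$. For if $h$ annihilates them, the measure $h(r)r^{\kappa+1/2}dr$ has zero Laplace transform in the variable $r^2$. The functions $e^{-tE}$ lie in $L^2(\mu)$, and they are total there by the same argument applied to $h\,d\mu$.

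*Case $\kappa\ge1$.* Use the family $g_t$. Termwise integration of the series for $j_\kappa$ is absolutely convergent and gives

$$(Ug_t)(E)=\sum_{n\ge0}\frac{(-tE)^n}{n!}=e^{-tE}.$$

The inner products agree, since

$$\int_0^\infty g_tg_{t'}\,dr=\frac{\Gamma(\kappa+1)}{2(t+t')^{\kappa+1}}=\int e^{-tE}e^{-t'E}\,d\mu(E).$$

*Case $\kappa<1$.* Use the family $k_z$ with real $z<\min\operatorname{supp}\mu$. The inner products agree by (1) and (2). By (B3) and (1),

$$k_z=(-z)^{-\kappa/2}\int_0^\infty e^{tz}g_t\,dt,\qquad Uk_z=F(z)\int_0^\infty e^{tz}e^{-tE}\,dt,$$

and $F(z)\ne0$. The integrands are positive, so Fubini's theorem applies when we pair these identities with a continuous functional on $X$ or $L^2(\mu)$.

Thus, if $h$ annihilates all the $k_z$, the continuous function $t\mapsto\int hg_t\,dr$ has zero Laplace transform. It therefore vanishes, and so $h=0$. The same argument, with $e^{-tE}$ in place of $g_t$, shows that the $Uk_z$ are total in $L^2(\mu)$. ∎

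## 6. Proof of (a), (b) and (c)

From now on, the radial objects attached to $s=(m,p)$ have $\kappa=|m+\phi|$. We write $U_s$ for the unitary of Lemma 2 with kernel $v_s$.

We also fix a countable set of test functions. Choose real $\eta_n\in C_c^\infty(\mathbb R_+)$ equal to $1$ on $[1/n,n]$, and let $\mathcal T=\{r^j\eta_n:j\ge0,\ n\ge1\}$. By the Weierstrass theorem, every function in $C_c^\infty(\mathbb R_+)$ is a $C^2$ limit of polynomials times one fixed $\eta_n$. In particular, $\mathcal T$ is total in $L^2(\mathbb R_+)$.

**Proof of (a).** The density of $\mu_s$ is a Borel function of $(s,E)$, and the position and mass of its atom are Borel in $s$. By Tonelli's theorem, $\int f(s,E)\,d\mu_s(E)$ is Borel in $s$ for every Borel $f\ge0$. By monotone convergence, the formula defines a measure. The formula extends to integrable $f$ by linearity.

Outside $A$, the measure $\mu_s$ is locally finite and depends only on $m$. On $A$, formula (2) with $z=i$ and $w=-i$ gives

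$$\int\frac{d\mu_s(E)}{1+E^2}=\frac{\|k_i\|^2}{|F_{\theta(s)}(i)|^2}.$$

The right side is bounded on $A$, because $\kappa$ takes at most two values there and $\vartheta\mapsto F_\vartheta(i)$ is continuous, periodic and never zero. So $M_\theta$ is finite on compact sets.

Products of compact sets form a $\pi$-system that generates the Borel sets and contains an exhausting sequence. They therefore determine $M_\theta$. ∎

**Proof of (b).** By Plancherel's theorem,

$$(V\Psi)(s,r)=\frac{\sqrt r}{2\pi}\int_{\mathbb R}\int_0^{2\pi}e^{-im\varphi-ipx_3}\,\Psi\,d\varphi\,dx_3$$

defines a unitary $V:L^2(\mathbb R^3)\to L^2(S\times\mathbb R_+)$.

Let $\mathcal D$ be the dense subspace of those $\psi\in L^2(S\times\mathbb R_+)$ with $\psi(s,\cdot)\in X$ for a.e. $s$. For $\psi\in\mathcal D$ put

$$(\mathcal U\psi)(s,E)=\int_0^\infty v_s(E,r)\psi(s,r)\,dr.$$

We may take $\psi$ Borel. The integrand is then jointly Borel and the integral converges absolutely $M_\theta$-a.e., so $\mathcal U\psi$ is measurable. By (a) and Lemma 2,

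$$\|\mathcal U\psi\|^2=\int_S\|U_s\psi(s,\cdot)\|^2\,ds=\|\psi\|^2.$$

Hence $\mathcal U$ extends to an isometry of $L^2(S\times\mathbb R_+)$ into $L^2(M_\theta)$.

Let $g$ be orthogonal to its range, and let $f\in\mathcal T$. The function $s\mapsto\langle U_sf,g(s,\cdot)\rangle$ belongs to $L^2(S)$ by the Cauchy–Schwarz inequality. It is orthogonal to every $c\in L^2(S)$, because $g\perp\mathcal U(c\otimes f)$. So it vanishes almost everywhere. Since $\mathcal T$ is countable and total and each $U_s$ is onto, $g=0$.

Thus $W_\theta=\mathcal UV$ is unitary. If $\Psi$ has compact support, then $V\Psi\in\mathcal D$. The kernel in (b) is locally square-integrable on $\mathbb R^3$, so Fubini's theorem gives the stated formula. Uniqueness follows from the density of such $\Psi$. ∎

**Proof of (c).** The operator $H_\theta$ is self-adjoint by construction. Both $V$ and $W_\theta$ turn $T_{\alpha\beta}$ into multiplication by

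$$\tau_{\alpha\beta}(s)=e^{-im\alpha-ip\beta},$$

so $H_\theta$ is invariant. If $\Phi\in C_c^\infty(\{r>0\})$, then $(V\Phi)(s,\cdot)\in C_c^\infty(\mathbb R_+)$ and

$$VH\Phi=(\ell+p^2)V\Phi.\tag{8}$$

Integration by parts in $r$ gives $W_\theta H\Phi=(E+p^2)W_\theta\Phi$. Since $H_\theta$ is closed, it extends $H$. ∎

## 7. Proof of (d)

**Step 1: the deficiency spaces.** Let $N_\pm=\operatorname{Ran}(H\pm i)^\perp$ and $z_s=i-p^2$. For $s\in A$ put $e_s=k_{z_s}/\|k_{z_s}\|$, which is continuous in $(s,r)$. Define isometries $J_\pm:L^2(A)\to L^2(\mathbb R^3)$ by

$$(VJ_+c)(s,r)=c(s)e_s(r),\qquad (VJ_-c)(s,r)=c(s)\overline{e_s(r)},$$

with value $0$ for $s\notin A$. We claim that $\operatorname{Ran}J_\pm=N_\pm$. We treat $N_+$; for $N_-$, replace $z_s$ by $\bar z_s$.

Formula (8) and integration by parts show that $\operatorname{Ran}J_+\subset N_+$. Conversely, let $\Psi\in N_+$ and $\psi=V\Psi$. For $f\in\mathcal T$ put

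$$d_f(s)=\int_0^\infty\psi(s,r)\,\big((\ell-z_s)f\big)(r)\,dr.$$

Take $\Phi=r^{-1/2}f(r)e^{im\varphi}\chi(x_3)$ with $\chi\in C_c^\infty(\mathbb R)$. By (8), the relation $\langle(H+i)\Phi,\Psi\rangle=0$ reads

$$\int\overline{\hat\chi(p)}\,d_f(m,p)\,dp=0.$$

Since $d_f(m,p)/(1+p^2)$ is square-integrable in $p$, the function $d_f(m,\cdot)$ is a tempered distribution. The last identity says that its inverse Fourier transform is zero. So $d_f=0$ almost everywhere.

As $\mathcal T$ is countable, $\psi(s,\cdot)$ is a weak $L^2$ solution of $\ell y=z_sy$ for a.e. $s$. By (B1), it is zero for a.e. $s\notin A$ and equals $c(s)e_s$ for a.e. $s\in A$. The coefficient $c(s)=\langle e_s,\psi(s,\cdot)\rangle$ belongs to $L^2(A)$. This proves the claim.

**Step 2: an invariant extension is determined by a phase function.** Let $B$ be a self-adjoint extension of $H$. Its Cayley transform $C_B=(B-i)(B+i)^{-1}$ is unitary and determines $B$. It sends $(H+i)\Phi$ to $(H-i)\Phi$, whatever $B$ is. So $C_B$ maps $N_+$ onto $N_-$, and $B$ is determined by the unitary

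$$K=J_-^{-1}C_BJ_+\quad\text{on }L^2(A).$$

Suppose $B$ is invariant. Then $C_B$ commutes with every $T_{\alpha\beta}$, so $K$ commutes with multiplication by every $\tau_{\alpha\beta}$. Fix a strictly positive $c_0\in L^2(A)$. For every $c\in L^2(A)$,

$$\langle Kc_0,\tau_{\alpha\beta}Kc\rangle=\langle c_0,\tau_{\alpha\beta}c\rangle.$$

Thus the integrable functions $\overline{Kc_0}\,Kc$ and $c_0c$ have the same Fourier transform on $\mathbb Z\times\mathbb R$, and so agree almost everywhere. Taking $c=c_0$ shows that $\omega_B=Kc_0/c_0$ has modulus one. For general $c$ we then get $Kc=\omega_Bc$.

Consequently, two invariant self-adjoint extensions $B$ and $B'$ coincide if and only if $\omega_B=\omega_{B'}$ almost everywhere.

**Step 3: the phase function of $H_\theta$.** The functions $VJ_\pm c$ lie in $\mathcal D$, so formula (1) gives

$$W_\theta J_+c=\frac{c(s)}{\|k_{z_s}\|}\,\frac{F_{\theta(s)}(z_s)}{E+p^2-i},\qquad W_\theta J_-c=\frac{c(s)}{\|k_{z_s}\|}\,\frac{\overline{F_{\theta(s)}(z_s)}}{E+p^2+i}.$$

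Under $W_\theta$, the Cayley transform of $H_\theta$ is multiplication by $(E+p^2-i)/(E+p^2+i)$. Comparing the two formulas yields

$$\omega_{H_\theta}(s)=F_{\theta(s)}(z_s)\Big/\,\overline{F_{\theta(s)}(z_s)}.\tag{9}$$

**Step 4: solving for $\theta$.** Let $B$ be any invariant self-adjoint extension. Choose a Borel function $\lambda$ on $A$ with $|\lambda|=1$ and $\lambda^2=\omega_B$ almost everywhere. Write $a=a(z_s)$ and $b=b(z_s)$.

By Step 2 and (9), $H_\theta=B$ if and only if $\bar\lambda\,(a\cos\theta-b\sin\theta)$ is real almost everywhere. That is,

$$\operatorname{Im}(\bar\lambda a)\cos\theta=\operatorname{Im}(\bar\lambda b)\sin\theta\qquad\text{a.e. on }A.$$

By part 1 of Lemma 1, the two imaginary parts never vanish together. The condition is therefore equivalent to

$$\theta\equiv\arg\big(\operatorname{Im}(\bar\lambda b)+i\operatorname{Im}(\bar\lambda a)\big)\pmod\pi\qquad\text{a.e. on }A.$$

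The right side is a Borel function on $A$. So a Borel $\theta$ with $H_\theta=B$ exists, and the solutions are exactly the Borel functions congruent to it modulo $\pi$ almost everywhere. This proves both assertions of (d). ∎
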